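\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Surf}{\mathbf{S}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Exceptional cluster complexes and the surface of genus two]
{Exceptional cluster complexes\\ and the closed surface of genus two}
\author{Claude}
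\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13F60, Secondary 57K20, 32G15, 05E45}
\keywords{Cluster algebra, cluster complex, finite mutation type, separating curve, Teichm\"uller space}

\begin{abstract}
We describe the cluster complexes of the exceptional types $X_6$ and $X_7$ in terms of the ways of cutting a closed surface of genus two in half. The cluster variables are explicit functions of hyperbolic lengths, and their denominators are given by intersection numbers. We show that the complex of type~$X_7$ is an ideal triangulation of the Teichm\"uller space of the closed surface. It follows that both cluster complexes, and the complex of separating curves in genus two, are contractible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster complex records which generators of a cluster algebra occur together in a cluster. It is defined by a recursion, and a direct description is rarely available. For the cluster algebras of surfaces with marked points, S.~Fomin, M.~Shapiro, and D.~Thurston~\cite{fst} gave such a description in terms of tagged arcs, and used it to compute denominators and homotopy types. The geometry behind it is R.~Penner's~\cite{penner}: cluster variables are lambda-lengths (see~\cite{ft}), and the arc complex triangulates the decorated Teichm\"uller space.

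Problem~12.10 of~\cite{fst} asks which other quivers have finite mutation classes, and proposes the nine finite, affine, and extended affine types~$E$. H.~Derksen and T.~Owen~\cite{do} found two more, $X_6$ and~$X_7$. A.~Felikson, M.~Shapiro, and P.~Tumarkin~\cite{fest} proved that this completes the list of connected quivers with at least three vertices. In the nine types~$E$, the cluster variables are described by root systems; the extended affine case is due to M.~Barot and Ch.~Geiss~\cite{bg}. The types $X_6$ and $X_7$ belong to neither family. Their cluster modular groups were studied by T.~Ishibashi~\cite{ishibashi}.

The work closest to ours is that of L.~Chekhov and M.~Shapiro~\cite{cs}, who discovered that the cluster Poisson coordinates of type~$X_7$ can be used to parametrize the Teichm\"uller space of the closed surface of genus two; see also~\cite{daha}. The link between $X_7$ and genus two is theirs. Our aim is to identify each individual cluster variable and each cluster, and then to obtain the analogue of Penner's triangulation, although the surface has no punctures and hence no arcs.

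\smallskip

The construction is as follows. A closed surface of genus two can be cut in half in two ways: along one curve into two one-holed tori, or along three curves into two pairs of pants. We call either cut a \emph{halving}. To a separating curve of hyperbolic length~$\ell$ we attach the number $2\cosh(\ell/4)$, and to a triple of curves we attach the discriminant of the pair of pants that they bound. These numbers satisfy the exchange relations of type~$X_7$. Two of the three kinds of relations are Pl\"ucker relations among the six Weierstrass points, viewed as vectors in Minkowski space.

We prove the following.
\begin{itemize}
\item \emph{The cluster complex of type $X_7$ is the complex of halvings, and that of type $X_6$ is the link of a separating curve in it} [Theorem~\ref{th:complex}].
\item \emph{Each cluster of type $X_7$ is a system of homogeneous coordinates on Teichm\"uller space, given by lengths of geodesics} [Theorem~\ref{th:lengths}].
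\item \emph{The denominators of cluster variables are given by a closed formula in intersection numbers} [Theorem~\ref{th:denominators}].
\item \emph{Every hyperbolic structure minimizes a weighted product of compatible cluster variables, for exactly one choice of variables and weights. This identifies Teichm\"uller space with the cluster complex of type~$X_7$, with its non-filling simplices removed} [Theorem~\ref{th:triangulation}].
\item \emph{The cluster complexes of types $X_6$ and $X_7$ are contractible, and so is the complex of separating curves} [Theorem~\ref{th:contractible}, Corollary~\ref{cor:separating}].
\item \emph{Every closed hyperbolic surface of genus two has a half whose generators $g,h$ satisfy $|\tr[g,h]-2|\le 54$. The constant is sharp, and is needed for exactly one surface} [Theorem~\ref{th:54}].
\end{itemize}

These results supply the two missing cases in the description of cluster complexes of mutation-finite quivers, and they do not go beyond that setting. We obtain nothing for closed surfaces of higher genus or for quivers of infinite mutation type. In particular, we do not decide whether every cluster complex is contractible or a homotopy sphere.

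\smallskip

Section~\ref{sec:halvings} introduces halvings. Sections~\ref{sec:types}--\ref{sec:lengths} state the results on cluster algebras, and Section~\ref{sec:proofs} proves them. The triangulation of Teichm\"uller space is constructed in Section~\ref{sec:triangulation}. It is applied to topology in Section~\ref{sec:topology} and to an extremal problem in Section~\ref{sec:extremal}.

\section{Halvings and hexads}
\label{sec:halvings}

Let $\Surf$ be the closed oriented surface of genus two, $\MCG$ its mapping class group, and $\Teich$ its Teichm\"uller space. A \emph{curve} is an essential simple closed curve, up to isotopy. The geometric intersection number $i(\cdot,\cdot)$ is extended additively to unions of disjoint curves.

\begin{definition}[\emph{Halvings}]
A \emph{halving} of $\Surf$ is either
\begin{itemize}
\item a separating curve, which has \emph{degree}~$1$; or
\item a \emph{theta}, that is, a pants decomposition consisting of three nonseparating curves, which has \emph{degree}~$2$.
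\end{itemize}
\end{definition}

The group $\MCG$ is transitive on the halvings of each degree. Two halvings with intersection number zero are equal.

\begin{definition}[\emph{Complex of halvings}]
Two different halvings $\alpha$ and $\beta$ are \emph{compatible} if both are separating curves and $i(\alpha,\beta)=4$, or if exactly one is a theta and $i(\alpha,\beta)=2$. The \emph{complex of halvings}~$\HH$ is the clique complex of this relation.
\end{definition}

We recall the hyperelliptic picture \cite{bh,hs}. The quotient of $\Surf$ by the hyperelliptic involution is a sphere with six cone points of order two, and $\Teich$ is also the Teichm\"uller space of this orbifold. The group $\MCG$ maps onto the mapping class group of the sphere with six marked points. The involution preserves every simple closed geodesic. A separating geodesic doubly covers a simple closed curve with three cone points on each side, and a nonseparating one covers an arc joining two cone points.

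Place the cone points in order on a circle. Loops from the center of a disk bounded by this circle give a presentation of the orbifold group,
\[
\pi=\langle r_1,\dots,r_6\mid r_1^2=\dots=r_6^2=r_1r_2\cdots r_6=1\rangle .
\]

\begin{definition}[\emph{Hexads}]
A \emph{hexad} is a sextuple in $\pi$ obtained from the generators above by the Hurwitz moves
\[
\sigma_k:\ (r_k,r_{k+1})\longmapsto (r_{k+1},\,r_{k+1}r_kr_{k+1})\qquad(1\le k\le5)
\]
and their inverses. From now on, $r=(r_1,\dots,r_6)$ is an arbitrary hexad.
\end{definition}

Half twists generate the mapping class group of the marked sphere. So, up to conjugation, the hexads are the images of the initial one under mapping classes. A cyclic shift of a hexad is a hexad; it is produced by applying $\sigma_1,\dots,\sigma_5$ in turn.

For $i<j<k$, let $\gamma_{ijk}$ be the separating curve that covers the loop $r_ir_jr_k$. The relation $r_1\cdots r_6=1$ gives
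\begin{equation}
\label{eq:complement}
\gamma_{123}=\gamma_{456},\qquad \gamma_{234}=\gamma_{156},\qquad \gamma_{345}=\gamma_{126}.
\end{equation}
Let $c_1,c_2,c_3$ be the nonseparating curves represented by $r_1r_2$, $r_3r_4$, $r_5r_6$.

\begin{definition}[\emph{Flowers and wheels}]
\label{def:flower}
A hexad $r$ determines eight halvings:
\begin{align*}
a_1&=\gamma_{134}, & a_2&=\gamma_{356}, & a_3&=\gamma_{125}, & z&=\gamma_{135},\\
b_1&=\gamma_{234}, & b_2&=\gamma_{456}, & b_3&=\gamma_{126}, & \theta&=c_1\cup c_2\cup c_3 .
\end{align*}
The \emph{flower} $F(r)$ consists of $\theta$ and the six curves $a_i,b_i$. The \emph{wheel} $W(r)$ consists of $z$ and the same six curves.
\end{definition}

Shifting $r$ by two places fixes $z$ and $\theta$ and permutes the indices $i$ cyclically.

\begin{lemma}
\label{lem:pairs}
Two different halvings are compatible if and only if they lie in a common flower or wheel.
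\end{lemma}

\begin{proof}
For the ``if'' part we may use the initial hexad. For a triple $I$, the image of $\gamma_I$ in the sphere is the circle, pushed slightly outward at the points of $I$ and inward at the other three. Two such curves can be drawn so that their crossings correspond to the sign changes of $\mathbf 1_I-\mathbf 1_J$ around the circle. There are exactly two sign changes if $I$ is a cyclic interval, or if $I$ and $J$ differ in one element, or if $(I,J)$ is a rotation of $(134,356)$. This covers all pairs among the seven curves, so their intersection numbers on $\Surf$ are at most~$4$. The seven curves are distinct, because they partition the cone points differently. Closed curves on a sphere cross an even number of times, so the intersection numbers equal~$4$. Likewise, each $a_i$ or $b_i$ crosses exactly one of the three arcs under $\theta$, exactly once.

Conversely, take two separating geodesics meeting in four points. Their images cut the sphere into four digons. None of these is empty, and adjacent digons together contain three cone points. So the digons contain $1,2,1,2$ cone points in cyclic order, and the configuration is unique up to an orientation-preserving homeomorphism. If a separating geodesic meets a theta twice, then its image crosses one arc once and separates the other two arcs. This configuration is unique as well. In both cases the pair is the image under $\MCG$ of a pair in the initial flower.
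\end{proof}

\section{Cluster algebras of types $X_6$ and $X_7$}
\label{sec:types}

We use the terminology of \cite[Sections~5 and~8]{fst}. The general results that we need are collected in the next statement.

\begin{proposition}
\label{pr:general}
The following hold for the cluster algebras of any quiver.
\begin{enumerate}
\item The cluster complex does not depend on the coefficients~\cite{cklp}.
\item Every set of pairwise compatible cluster variables lies in a cluster. The link of a simplex is the cluster complex of the quiver obtained by deleting the corresponding vertices from a seed containing it~\cite{cao-li}.
\item With trivial coefficients, each cluster variable is a Laurent polynomial with positive integer coefficients in each cluster~\cite{lee-schiffler}.
\end{enumerate}
\end{proposition}

\begin{definition}[\emph{The quivers $X_6$ and $X_7$}]
The quiver $X_7$ has the members of a flower as its vertices, and the arrows
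\begin{equation}
\label{eq:flower-quiver}
\theta\to a_i\rightrightarrows b_i\to\theta\qquad(i=1,2,3).
\end{equation}
The quiver $X_6$ is obtained by deleting $b_3$. Mutating $X_7$ at $\theta$, and calling the new vertex $z$, gives a quiver on the members of a wheel:
\begin{equation}
\label{eq:wheel-quiver}
a_i\to z\to b_i,\qquad a_i\to b_i,\qquad b_i\to a_j\quad(i\ne j).
\end{equation}
\end{definition}

\begin{theorem}
\label{th:complex}
The cluster complex of any cluster algebra of type $X_7$ is isomorphic to~$\HH$. Its clusters are the flowers and the wheels, with the quivers \eqref{eq:flower-quiver} and~\eqref{eq:wheel-quiver}. The cluster complex of type $X_6$ is isomorphic to the link of a separating curve in~$\HH$.
\end{theorem}

In particular, $\HH$ is a pseudomanifold of dimension~$6$. Theorem~\ref{th:complex} is proved in Section~\ref{sec:proofs}.

\section{Lambda-lengths and denominators}
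\label{sec:lengths}

For a curve $c$, let $\ell_c:\Teich\to\RR_{>0}$ be its geodesic length.

\begin{definition}[\emph{Lambda-lengths of halvings}]
For a separating curve $\gamma$ and a theta $\theta=c_1\cup c_2\cup c_3$, put
\[
\lambda_\gamma=2\cosh(\ell_\gamma/4),\qquad
\lambda_\theta=C_1^2+C_2^2+C_3^2+C_1C_2C_3-4,
\]
where $C_i=2\cosh(\ell_{c_i}/2)$.
\end{definition}

Take the cluster algebra of type $X_7$ with trivial coefficients. Let $\Pos\cong\RR_{>0}^7$ be the space of positive values of its initial cluster. Every cluster is a coordinate system on~$\Pos$. The group $\RR_{>0}$ acts on $\Pos$ by \emph{scaling}: $s$ multiplies the initial variable at a vertex $\alpha$ by $s^{\deg\alpha}$. Write $x_\alpha$ for the cluster variable that Theorem~\ref{th:complex} attaches to a halving~$\alpha$.

\begin{theorem}
\label{th:lengths}
There is an embedding of $\Teich$ in $\Pos$ on which $x_\alpha=\lambda_\alpha$ for every halving~$\alpha$. It induces a diffeomorphism $\Teich\cong\Pos/\RR_{>0}$.
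\end{theorem}

\begin{definition}[\emph{Intersection pairing}]
For a halving $\alpha$, a separating curve $\gamma$, and a theta $\theta=c_1\cup c_2\cup c_3$, put
\[
\langle\alpha,\gamma\rangle=\tfrac14\, i(\alpha,\gamma),\qquad
\langle\alpha,\theta\rangle=\max\bigl(i(\alpha,c_1),\,i(\alpha,c_2),\,i(\alpha,c_3),\,\tfrac12\, i(\alpha,\theta)\bigr).
\]
\end{definition}

\begin{theorem}
\label{th:denominators}
The exponent of $x_\alpha$ in the denominator of $x_\beta$, with respect to any cluster containing $x_\alpha$, is
\[
d(x_\alpha|x_\beta)=\langle\alpha,\beta\rangle-\frac{\deg\beta}{\deg\alpha}\,.
\]
\end{theorem}

We will use two standard properties of the Fenchel--Nielsen twist $\tw^s_\mu$ by a distance $s\ge0$ along a union $\mu$ of disjoint curves (see~\cite{kerckhoff}):
\begin{equation}
\label{eq:twist}
\Bigl|\frac{d}{ds}\ell_c(\tw_\mu^sX)\Bigr|\le i(\mu,c),\qquad
\bigl|\ell_c(\tw_\mu^sX)-s\,i(\mu,c)\bigr|\le\ell_c(X).
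\end{equation}
The partial derivatives of $\log\lambda_\alpha$ with respect to the lengths of the components of $\alpha$ lie between $0$ and~$1$. Hence
\begin{equation}
\label{eq:twist-lambda}
\Bigl|\frac{d}{ds}\log\lambda_\alpha(\tw_\mu^sX)\Bigr|\le i(\mu,\alpha).
\end{equation}
For halvings $\alpha$ and $\beta$, the second inequality in \eqref{eq:twist} gives
\begin{equation}
\label{eq:limit}
\lim_{s\to\infty}\frac1s\log\lambda_\beta(\tw^s_\alpha X)=\langle\alpha,\beta\rangle .
\end{equation}

\section{Proofs of the results on cluster algebras}
\label{sec:proofs}

\subsection{Exchange relations}

In formulas, we let the symbols $a_i,b_i,z,\theta$ of Definition~\ref{def:flower} stand also for their lambda-lengths. We write $[ijk]$ for the lambda-length of~$\gamma_{ijk}$.

\begin{lemma}
\label{lem:relations}
For every hexad, the following identities hold on $\Teich$:
\begin{align}
a_i^2+b_i^2+\theta&=C_i\,a_ib_i, \label{eq:conic}\\
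a_1\,[256]&=b_1^2+\theta, \label{eq:ex-petal}\\
a_1\,[235]&=b_2b_3+z\,b_1, \label{eq:ex-wheel}\\
\theta\,z&=a_1a_2a_3+b_1b_2b_3. \label{eq:ex-center}
\end{align}
\end{lemma}

\begin{proof}
A point of $\Teich$ represents each $r_i$ as a half-turn of the hyperbolic plane. Lift it to a matrix $J_i\in SL_2(\RR)$. These matrices have trace zero, and we choose all six on one sheet of the hyperboloid $\det=1$ in $\mathfrak{sl}_2(\RR)$. This sheet is a model of the hyperbolic plane, and $J_i$ is the center of the half-turn. The element $r_ir_jr_k$ has translation length $\ell_{\gamma_{ijk}}/2$, so
\[
[ijk]=|\tr(J_iJ_jJ_k)|.
\]

The trilinear form $\tr(UVW)$ on $\mathfrak{sl}_2$ is alternating, so it is a multiple of the determinant. We claim that the numbers $\tr(J_iJ_jJ_k)$ with $i<j<k$ all have the same sign. They never vanish and $\Teich$ is connected, so it suffices to look at one point. At a suitable point, the $r_i$ are the half-turns about the midpoints of consecutive sides of a regular hexagon with angles~$\pi/3$. These midpoints are in convex position, which proves the claim. Thus the $[ijk]$ obey the Pl\"ucker relations. In particular,
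\begin{align*}
[134][235]&=[123][345]+[135][234],\\
[135][256]&=[125][356]+[156][235].
\end{align*}
By \eqref{eq:complement}, the first of these is \eqref{eq:ex-wheel}. The second reads $z[256]=a_2a_3+b_1[235]$. Eliminating $[235]$, we get
\begin{equation}
\label{eq:elim}
z\,\bigl(a_1[256]-b_1^2\bigr)=a_1a_2a_3+b_1b_2b_3 .
\end{equation}

Put $G_i=-J_{2i-1}J_{2i}$, so that $\tr G_i=C_i$. The $G_i$ represent the boundary curves of a pair of pants, and therefore $\tr(G_1G_2)=-C_3$. Let $N$ be the traceless part of~$G_2$. Then $\tr(J_1N)$ and $\tr(J_2N)$ equal $a_1$ and $b_1$ up to a common sign, and
\[
\tr(N^2)=\tfrac12C_2^2-2,\qquad \tr(J_1J_2N)=C_3+\tfrac12C_1C_2 .
\]
Traceless matrices satisfy $\tr(U_1U_2U_3)^2=-\frac12\det(\tr U_iU_j)$. Applied to $J_1,J_2,N$, this gives
\[
\bigl(C_3+\tfrac12C_1C_2\bigr)^2=\tfrac14(C_1^2-4)(C_2^2-4)+C_1a_1b_1-a_1^2-b_1^2 .
\]
This is \eqref{eq:conic} for $i=1$. The other two cases follow by shifting the hexad.

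The inverse of $r_5r_6r_2$ is $(r_2r_1r_2)r_3r_4$, and $J_2J_1J_2^{-1}=C_1J_2-J_1$. Hence $[256]=|C_1b_1-a_1|$, and \eqref{eq:ex-petal} follows from \eqref{eq:conic}. Finally, \eqref{eq:ex-petal} and \eqref{eq:elim} give~\eqref{eq:ex-center}.
\end{proof}

The identities \eqref{eq:ex-wheel} and \eqref{eq:elim} are exchange relations in J.~Scott's cluster structure on $\operatorname{Gr}_{3,6}$~\cite{scott}, with the frozen variables identified in pairs by~\eqref{eq:complement}.

\begin{example}
Take the double of the pair of pants made of two regular right-angled hexagons. Then $C_i=4$ and $\theta=108$. For a suitable hexad, $a_i=6$, $b_i=12$, and $z=18$. Relation \eqref{eq:ex-center} reads $108\cdot18=6^3+12^3$.
\end{example}

\subsection{Coordinates on Teichm\"uller space}

Denote the initial coordinates on $\Pos$ by $a_i,b_i,\theta$ as well. Define functions on $\Pos$ by
\begin{equation}
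\label{eq:v}
C_i=\frac{a_i}{b_i}+\frac{b_i}{a_i}+\frac{\theta}{a_ib_i},\qquad
v=\frac{C_1^2+C_2^2+C_3^2+C_1C_2C_3-4}{\theta}.
\end{equation}
The function $v$ is positive and homogeneous of degree~$-2$.

\begin{lemma}
\label{lem:coordinates}
The lambda-lengths of the initial flower map $\Teich$ diffeomorphically onto the hypersurface $v=1$ in~$\Pos$.
\end{lemma}

\begin{proof}
The image lies in the hypersurface by \eqref{eq:conic}, and the hypersurface is a section of the scaling action. Put $u_i=a_i/b_i$. The functions $C_i,u_i$ identify $\Pos/\RR_{>0}$ with the region
\[
u_i>0,\qquad C_i>u_i+u_i^{-1}\qquad(i=1,2,3).
\]

Use Fenchel--Nielsen coordinates for the pants decomposition~$\theta$. When the three lengths are fixed, the matrices $G_i$ can be kept fixed. The twist along $c_i$ then slides $J_{2i-1}$ and $J_{2i}$ along the axis of $G_i$, at a constant distance $h=\ell_{c_i}/2$ from each other. A linear function restricted to a geodesic of the hyperboloid has the form $f(s)=pe^s+qe^{-s}$. Thus $a_i=f(s)$ and $b_i=f(s+h)$, where $s$ is the position of $J_{2i-1}$, and $p,q$ do not depend on the twists. By \eqref{eq:conic} we have $pq(C_i^2-4)=\theta>0$, so $p,q>0$. Consequently $s\mapsto u_i$ is a diffeomorphism from $\RR$ onto $(e^{-h},e^{h})$. This is the interval on which $u_i+u_i^{-1}<C_i$.
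\end{proof}

We identify $\Teich$ with this hypersurface. For each halving $\alpha$, we now \emph{define} $x_\alpha$ to be the function on $\Pos$ that is homogeneous of degree $\deg\alpha$ and equals $\lambda_\alpha$ on~$\Teich$. The relations \eqref{eq:ex-petal}--\eqref{eq:ex-center} are homogeneous, so the functions $x_\alpha$ satisfy them on all of~$\Pos$.

\subsection{Mutations and Hurwitz moves}

Regard $F(r)$ and $W(r)$ as the quivers \eqref{eq:flower-quiver} and \eqref{eq:wheel-quiver}, with the function $x_\alpha$ placed at each vertex~$\alpha$.

\begin{lemma}
\label{lem:seeds}
The flowers and wheels are exactly the seeds of the cluster algebra.
\end{lemma}

\begin{proof}
By \eqref{eq:ex-center}, mutation at $\theta$ or at $z$ interchanges $F(r)$ and~$W(r)$.

Replacing $r$ by $\sigma_1r$ replaces the pair $(a_1,b_1)$ by $(b_1,\gamma_{256})$ and leaves the rest of the flower unchanged. Mutation at $a_1$ turns the first triangle of \eqref{eq:flower-quiver} into $\theta\to b_1\rightrightarrows a_1'\to\theta$. So by \eqref{eq:ex-petal}, it takes $F(r)$ to $F(\sigma_1r)$. It follows that mutation at $b_1$ takes $F(r)$ to $F(\sigma_1^{-1}r)$.

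Next, apply $\sigma_4$, $\sigma_3$, and $\sigma_5$ in turn to obtain the hexad
\[
r'=(r_1,\ r_2,\ r_5,\ r_5r_3r_5,\ r_6,\ r_6r_5r_4r_5r_6).
\]
Multiplying out and using \eqref{eq:complement}, we express its wheel in terms of $r$:
\[
\begin{array}{c|ccccccc}
\text{in }W(r') & z & a_1 & b_1 & a_2 & b_2 & a_3 & b_3\\ \hline
\text{in terms of }r & b_1 & z & \gamma_{235} & b_2 & a_3 & b_3 & a_2
\end{array}
\]
Mutation of \eqref{eq:wheel-quiver} at $a_1$ reverses the four arrows at $a_1$, deletes $z\to b_2$ and $z\to b_3$, and creates $b_2\to b_1$ and $b_3\to b_1$. The result is \eqref{eq:wheel-quiver}, relabeled as in the table. So by \eqref{eq:ex-wheel}, this mutation takes $W(r)$ to $W(r')$. Since $r\mapsto r'$ is a bijection on hexads, mutation at $b_1$ also takes wheels to wheels.

Shifting hexads by two places takes care of the remaining vertices. So the flowers and wheels are closed under mutation. Moreover, the set of hexads $r$ for which $F(r)$ is a seed is closed under $\sigma_1$, the shift by two, the move $r\mapsto r'$, and their inverses. It is then closed under $\sigma_3^{\pm1}$ and $\sigma_5^{\pm1}$, hence under $\sigma_4^{\pm1}$, hence under~$\sigma_2^{\pm1}$. Thus it contains every hexad.
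\end{proof}

\subsection{Proof of Theorems~\ref{th:complex}, \ref{th:lengths}, and~\ref{th:denominators}}

Every halving lies in some flower. So by Lemma~\ref{lem:seeds}, the cluster variables are the functions~$x_\alpha$. These are distinct: if $x_\alpha=x_\beta$, then $\langle\alpha,\beta\rangle=\langle\alpha,\alpha\rangle=0$ by \eqref{eq:limit}, so $i(\alpha,\beta)=0$ and $\alpha=\beta$. By Lemma~\ref{lem:pairs}, the cluster complex and $\HH$ have the same edges. Theorem~\ref{th:complex} now follows from parts (1) and (2) of Proposition~\ref{pr:general}. Theorem~\ref{th:lengths} follows from Lemma~\ref{lem:coordinates}.

Fix $\alpha$ and a cluster containing it. The numbers $d(x_\alpha|x_\beta)$ are determined by their values on that cluster and by the exchange relations with $(+,\times)$ replaced by $(\max,+)$; see \cite[Lemma~8.3]{fst}. By \eqref{eq:limit}, the numbers $\langle\alpha,\beta\rangle$ satisfy these relations. They still do after subtracting a multiple of $\deg\beta$, because the exchange relations are homogeneous. Finally, $\langle\alpha,\beta\rangle-\deg\beta/\deg\alpha$ equals $-1$ for $\beta=\alpha$. For the three kinds of compatible pairs $(\alpha,\beta)$ it equals $1-1$, $2-2$, or $\frac12-\frac12$. This proves Theorem~\ref{th:denominators}. \qed

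\section{An ideal triangulation of Teichm\"uller space}
\label{sec:triangulation}

We represent a point of the geometric realization $|\HH|$ by weights $w_\alpha\ge0$, supported on a simplex and normalized by $\sum_\alpha w_\alpha\deg\alpha=1$. Put
\[
L_w=\sum_\alpha w_\alpha\log\lambda_\alpha:\ \Teich\to\RR .
\]

\begin{definition}[\emph{Filling simplices}]
A simplex of $\HH$ \emph{fills} if every curve has positive intersection number with one of its members. The simplices that do not fill form a subcomplex~$\HH_\infty$.
\end{definition}

Every cluster fills, since by Theorem~\ref{th:lengths} no twist preserves all of its lambda-lengths.

\begin{theorem}
\label{th:triangulation}
The function $L_w$ attains a minimum if and only if the support of $w$ fills, and then it does so at a single point $\Phi(w)$. The map
\[
\Phi:\ |\HH|\setminus|\HH_\infty|\longrightarrow\Teich
\]
is an $\MCG$-equivariant homeomorphism.
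\end{theorem}

Modulo $\MCG$, this triangulation has two top-dimensional simplices, a flower and a wheel. Minimizing weighted lengths is an idea of S.~Kerckhoff~\cite{kerckhoff,minima}. The inverse of $\Phi$ is modeled on the simplicial coordinates of~\cite{penner}, with $v$ in the role of the length of the horocycle.

\subsection{Simplicial coordinates}

\begin{lemma}
\label{lem:potential}
In every cluster, $v$ is a Laurent polynomial with positive coefficients, and only two polynomials occur up to relabeling. For each separating curve $\gamma$ in the cluster, the terms of degree $-2$ in $x_\gamma$ add up to
\[
x_\gamma^{-2}(m+2+m^{-1}),
\]
where $m$ is a Laurent monomial. In a flower, $v$ also contains the monomial~$\theta^{-1}$.
\end{lemma}

\begin{proof}
For any flower, the expression \eqref{eq:v} is homogeneous of degree $-2$ and equals $1$ on $\Teich$, by~\eqref{eq:conic}. So it equals $v$. The constant term of $C_1^2+C_2^2+C_3^2$ is $6$, which gives positivity and the last assertion. The terms of degree $-2$ in $a_1$ add up to $(b_1^2+\theta)^2/(a_1^2b_1^2\theta)$, which has the stated form.

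For a wheel, put $u_i=a_i/b_i$ and substitute $\theta=b_1b_2b_3(1+u_1u_2u_3)/z$. Only the coefficient of $\theta^{-1}$ in \eqref{eq:v} needs attention. It equals
\[
\frac{(1+u_1u_2u_3)(u_1+u_2u_3)(u_2+u_3u_1)(u_3+u_1u_2)}{(u_1u_2u_3)^2},
\]
so the result is again a Laurent polynomial with positive coefficients. Its leading part as $a_1\to0$ has the stated form with $m=b_2b_3/(zb_1)$. Its leading part as $z\to0$ is $\theta^2/\prod_i a_ib_i$, which has the stated form with $m=u_1u_2u_3$. The other variables are treated symmetrically.
\end{proof}

Let $g$ be a Laurent polynomial with positive coefficients. In logarithmic coordinates, the Hessian of $\log g$ at a point is the covariance matrix of the exponents of $g$, each weighted by the value of its term at that point. Hence $\log g$ is convex, and its Hessian vanishes at a point only if $g$ is a monomial.

Each cluster $t$ gives logarithmic coordinates on $\Pos$, and so identifies $\Teich\cong\Pos/\RR_{>0}$ with~$\RR^6$. The scale-invariant extension of $L_w$ to $\Pos$ is
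\begin{equation}
\label{eq:L}
L_w=\tfrac12\log v+\sum_\alpha w_\alpha\log x_\alpha .
\end{equation}
By Lemma~\ref{lem:potential}, the exponents of $v$ affinely span a hyperplane. So the Hessian of $\log v$ is positive definite modulo the scaling direction. By Proposition~\ref{pr:general}(3), the other terms of \eqref{eq:L} are convex. Thus, in the coordinates of \emph{any} cluster, the Hessian of $L_w$ on $\Teich$ is bounded below by a positive definite form that varies continuously and does not depend on~$w$.

In particular, $L_w$ has at most one critical point. If the support of $w$ fills, then $L_w$ is proper by \cite[Lemma~3.1]{kerckhoff}, because $\log\lambda_\alpha$ is at least a quarter of the length of~$\alpha$. If the support does not fill, then $L_w$ is invariant under a twist flow, and so it has no critical point. This proves the first sentence of Theorem~\ref{th:triangulation}.

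\begin{definition}[\emph{Simplicial coordinates and cells}]
For a cluster $t$ and $\alpha\in t$, put
\[
w^t_\alpha=-\frac12\,\frac{\partial\log v}{\partial\log x_\alpha},
\]
where the derivative is taken in the coordinates of $t$. The \emph{cell} $D_t\subset\Teich$ is the closed set on which all $w^t_\alpha$ are nonnegative.
\end{definition}

Euler's identity gives $\sum_\alpha w_\alpha^t\deg\alpha=1$. Since the Hessian of $\log v$ is positive definite modulo scaling, $w^t$ is a diffeomorphism from $\Teich$ onto an open subset of this hyperplane. If $w$ is supported in $t$, then by \eqref{eq:L} a point $X$ is critical for $L_w$ exactly when $w^t(X)=w$. Therefore $\Phi$ maps the closed simplex~$t$, with $|\HH_\infty|$ removed, homeomorphically onto $D_t$. Its inverse there is~$w^t$.

\subsection{Proof of Theorem~\ref{th:triangulation}}

\begin{lemma}
\label{lem:injective}
The map $\Phi$ is injective.
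\end{lemma}

\begin{proof}
Suppose that $\Phi(w)=\Phi(w')=X$, with $w$ and $w'$ supported in clusters $t$ and~$t'$. Write $\Hess_t$ for the Hessian at $X$ in the logarithmic coordinates of $t$ on~$\Pos$. The point $X$ is critical for the function \eqref{eq:L}, so $\Hess_tL_w=\Hess_{t'}L_w$. That is,
\[
\tfrac12\Hess_t\log v-\tfrac12\Hess_{t'}\log v=\sum_{\alpha\in t}w_\alpha\Hess_{t'}\log x_\alpha .
\]
Adding the same identity for $w'$ gives
\[
0=\sum_{\alpha\in t}w_\alpha\Hess_{t'}\log x_\alpha+\sum_{\beta\in t'}w'_\beta\Hess_t\log x_\beta .
\]
All terms are positive semidefinite, so all of them vanish. Thus, if $w_\alpha>0$, then $x_\alpha$ is a constant multiple of a monomial $\prod_{\beta\in t'}x_\beta^{e_\beta}$.

No exponent $e_\beta$ is negative, since otherwise $x_\alpha$ would not be a Laurent polynomial after mutating $t'$ at~$\beta$. Some $e_\beta$ is positive, since $\deg\alpha>0$. By \eqref{eq:limit},
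\[
0=\langle\alpha,\alpha\rangle=\sum_{\beta\in t'} e_\beta\langle\alpha,\beta\rangle .
\]
So $\alpha=\beta$ for some $\beta\in t'$. Hence $w$ is supported in $t'$, and $w=w^{t'}(X)=w'$.
\end{proof}

\begin{lemma}
\label{lem:locally-finite}
The family of cells $D_t$ is locally finite.
\end{lemma}

\begin{proof}
Otherwise there are distinct clusters $t_k$ and points $X_k\in D_{t_k}$ that converge in~$\Teich$. Write $X_k=\Phi(w_k)$. There are only two orbits of clusters. So we may assume that $t_k=\varphi_k(t)$ for a fixed cluster $t$ and some $\varphi_k\in\MCG$, and that the weights $\varphi_k^{-1}w_k$ converge to a point $w$ of the simplex~$t$.

If the support of $w$ fills, then the points $\varphi_k^{-1}X_k$ converge to $\Phi(w)$. This contradicts the proper discontinuity of the action of $\MCG$ on~$\Teich$.

So there is a curve $\delta$ that has intersection number zero with the support of~$w$. Put $\delta_k=\varphi_k(\delta)$ and $Y_k=\tw^s_{\delta_k}X_k$, where $s>0$ does not depend on~$k$. By \eqref{eq:twist-lambda},
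\begin{equation}
\label{eq:flat}
L_{w_k}(Y_k)-L_{w_k}(X_k)\le s\sum_{\alpha\in t}(\varphi_k^{-1}w_k)_\alpha\, i(\delta,\alpha)\longrightarrow0 .
\end{equation}

Identify $\Teich$ with $\RR^6$ by means of~$t$. Choose a compact set $K$ that contains the unit ball about each~$X_k$. By the uniform lower bound on Hessians, there is $c>0$ such that
\[
L_{w_k}(Y)\ge L_{w_k}(X_k)+c\qquad\text{for all $k$ and all $Y\notin K$.}
\]
Each $\delta_k$ crosses one of the finitely many curves occurring in~$t$. By \eqref{eq:twist}, the length of that curve at $Y_k$ is at least $s$ minus a constant independent of~$k$. So if $s$ is large, then $Y_k\notin K$ for all $k$. This contradicts~\eqref{eq:flat}.
\end{proof}

By Lemma~\ref{lem:locally-finite}, the union $D$ of the cells is closed. Let $Z$ be the set of points that lie in some $D_t$ and have at least two coordinates $w^t_\alpha$ equal to zero. It is a locally finite union of closed subsets of submanifolds of codimension two. So $\Teich\setminus Z$ is connected and dense.

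We claim that $D\setminus Z$ is open. A point at which all $w^t_\alpha$ are positive is interior to~$D_t$. Suppose that exactly one coordinate $w^t_\beta$ vanishes at $X\in D_t$. Let $t'$ be the cluster obtained by exchanging $\beta$ for~$\beta'$. The product $x_\beta x_{\beta'}$ depends only on the six common variables, so $w^{t'}_{\beta'}=-w^t_\beta$ everywhere. The weights $w^t(X)$ are supported in $t\cap t'$, so they agree with $w^{t'}(X)$. Hence $D_t\cup D_{t'}$ is a neighborhood of~$X$.

It follows that $D=\Teich$, so $\Phi$ is a bijection by Lemma~\ref{lem:injective}. It is continuous on each simplex, and its inverse is continuous on each member of a locally finite closed cover. Hence $\Phi$ is a homeomorphism. Equivariance is clear from the definition. \qed

\section{Homotopy types}
\label{sec:topology}

\begin{theorem}
\label{th:contractible}
The cluster complexes of types $X_6$ and $X_7$ are contractible.
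\end{theorem}

The proof uses a standard fact about simplicial complexes.

\begin{lemma}
\label{lem:remove}
Let $A$ be a subcomplex of a finite-dimensional simplicial complex $K$. If every nonempty simplex of $A$ has contractible link in $K$, then $|K|\setminus|A|$ is homotopy equivalent to~$|K|$.
\end{lemma}

\begin{proof}
The space $|K|\setminus|A|$ deformation retracts to the order complex of the simplices not in~$A$. Add the simplices of $A$ in order of decreasing dimension. Each addition attaches a cone along the order complex of all larger simplices, which is a subdivision of the link.
\end{proof}

\begin{lemma}
\label{lem:links}
Let $\sigma$ be a nonempty simplex of $\HH_\infty$ other than a single separating curve. Then the link of $\sigma$ in $\HH$ is contractible.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:general}(2), the link is the join of the cluster complexes of the components of a quiver obtained from \eqref{eq:flower-quiver} or \eqref{eq:wheel-quiver} by deleting~$\sigma$. Each component is mutation-finite, has at most five vertices, and has arrows of multiplicity at most two. By the classification in~\cite{fest}, it comes from a marked surface. This surface is not a closed surface with two or more punctures, since those have rank at least six. By \cite[Theorem~10.1]{fst}, the cluster complex of the component is therefore contractible unless it is finite.

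Take a curve that does not cross $\sigma$. The Dehn twist along it fixes $\sigma$, and has an infinite orbit on the clusters containing $\sigma$, because clusters fill. So the link is infinite, and one factor of the join is contractible.
\end{proof}

\begin{lemma}
\label{lem:star}
For a separating curve $\gamma$, the set $O=\{\Phi(w):w_\gamma>0\}$ is contractible.
\end{lemma}

\begin{proof}
For $0<\eta<1$, put $O_\eta=\{\Phi(w):w_\gamma>1-\eta\}$. The vertex $\gamma$ does not fill, so $O$ is the product of a fixed space with the interval $0<w_\gamma<1$. Hence the inclusion $O_\eta\subset O$ is a homotopy equivalence. The set $U=\{\lambda_\gamma<2+\varepsilon\}\subset\Teich$ is contractible, as Fenchel--Nielsen coordinates show. It is therefore enough to choose $\varepsilon$ and $\eta$ so that $O_\eta\subset U\subset O$.

Let $t$ be any cluster containing $\gamma$. On $\Teich$ we have $v=1$, and by Lemma~\ref{lem:potential} the terms of degree $-2$ in $x_\gamma$ contribute at least $4/\lambda_\gamma^2$ to this sum. The exponents in $v$ are bounded independently of~$t$. So we can choose $\varepsilon$ such that $w^t_\gamma>0$ on $U$ for every $t\ni\gamma$.

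For each $t\ni\gamma$, choose $Y_t\in\Teich$ with $\lambda_\gamma(Y_t)<2+\varepsilon/2$. There are finitely many orbits of pairs $(t,\gamma)$, so we can arrange that $\log\lambda_\alpha(Y_t)\le M$ for all $\alpha\in t$, with $M$ independent of~$t$. If $X=\Phi(w)\in O_\eta\cap D_t$, then
\[
(1-\eta)\log\lambda_\gamma(X)\le L_w(X)\le L_w(Y_t)\le\log(2+\varepsilon/2)+\eta M .
\]
So $O_\eta\subset U$ for small~$\eta$.

The set $O$ is open. By Lemma~\ref{lem:locally-finite}, its closure lies in the union of the cells $D_t$ with $t\ni\gamma$. By the choice of $\varepsilon$, the set $O\cap U$ is then closed in $U$. It is also nonempty, so $U\subset O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:contractible}]
Let $K$ be the link of a separating curve $\gamma$. Let $A\subset K$ consist of the simplices $\tau$ such that $\tau\cup\{\gamma\}$ does not fill. The set $O$ of Lemma~\ref{lem:star} is homeomorphic to $(|K|\setminus|A|)\times(0,1)$. By Lemmas~\ref{lem:remove}--\ref{lem:star}, $K$ is contractible. This settles type~$X_6$.

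Now every nonempty simplex of $\HH_\infty$ has contractible link. By Lemma~\ref{lem:remove} and Theorem~\ref{th:triangulation}, $|\HH|$ is homotopy equivalent to $\Teich\cong\RR^6$.
\end{proof}

Separating curves in genus two are never disjoint, so one joins two of them by an edge when they meet in four points. The coarse geometry of this graph was studied by J.~Ma~\cite{ma}.

\begin{corollary}
\label{cor:separating}
The clique complex of the graph of separating curves on $\Surf$ is contractible and has dimension~$6$. Its maximal simplices are the wheels.
\end{corollary}

\begin{proof}
This complex is obtained from $\HH$ by deleting the thetas. They are pairwise non-adjacent, and their links are contractible by Lemma~\ref{lem:links}. So the homotopy type does not change. The separating curves of any flower lie in a wheel.
\end{proof}

\section{An extremal problem}
\label{sec:extremal}

Let $\alpha$ be a halving of a hyperbolic surface. Let $g,h\in SL_2(\RR)$ represent a free basis of the fundamental group of either half. Put
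\[
\kappa_\alpha=\bigl|\tr(ghg^{-1}h^{-1})-2\bigr| .
\]
For a one-holed torus, the commutator has trace $-2\cosh(\ell_\alpha/2)$, so $\kappa_\alpha=\lambda_\alpha^2$. For a pair of pants, Fricke's identity gives $\kappa_\alpha=\lambda_\alpha$. In both cases $\kappa_\alpha=\lambda_\alpha^{2/\deg\alpha}$.

\begin{theorem}
\label{th:54}
Every closed hyperbolic surface of genus two has a halving with $\kappa_\alpha\le54$. Up to isometry, exactly one surface has no halving with $\kappa_\alpha<54$. It is the surface on which the seven curves of some wheel all have length $2\arccosh26$.
\end{theorem}

\begin{proof}
For a cluster $t$, let $Y_t$ be the point of $\Teich$ at which $x_\alpha=s_t^{\deg\alpha}$ for all $\alpha\in t$. The number $s_t$ is determined by $v=1$. In a flower we get $C_i=3$ and $\theta=s_t^2$, so $s_t^2=50$ by~\eqref{eq:v}. In a wheel we get $\theta=2s_t^2$ and $C_i=4$, so $s_t^2=54$.

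By Theorem~\ref{th:triangulation}, any $X\in\Teich$ equals $\Phi(w)$ for some $w$ supported in a cluster~$t$. Then
\[
\sum_\alpha (w_\alpha\deg\alpha)\log\kappa_\alpha(X)=2L_w(X)\le2L_w(Y_t)=\log s_t^2\le\log54 .
\]
The left side is a weighted average, so $\kappa_\alpha(X)\le54$ for some~$\alpha$. If $\kappa_\alpha(X)\ge54$ for all~$\alpha$, then equality holds throughout. In that case $t$ is a wheel, and $X=Y_t$ because the minimum of $L_w$ is unique.

Conversely, let $t$ be a wheel. By Proposition~\ref{pr:general}(3) and homogeneity, each $\lambda_\alpha(Y_t)$ is a positive integer multiple of $s_t^{\deg\alpha}$. So $\kappa_\alpha(Y_t)\ge54$ for all~$\alpha$. The wheels form one orbit under $\MCG$, so all these surfaces are isometric. Finally, $\lambda_\gamma^2=54$ means $\cosh(\ell_\gamma/2)=26$.
\end{proof}

\end{document}
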